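\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\git}{/\!/}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\newcommand{\uHom}{\underline{\Hom}}

\title{Character varieties and the null cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Extending work of Vinberg and Martin, Cotner used Bruhat--Tits theory to prove that a finite homomorphism of (possibly disconnected) reductive group schemes over a locally noetherian base induces a finite morphism of character varieties, and that so does restriction to a subgroup of finite index. We give a short proof of the full theorem which uses no valuations, buildings or integral models. It rests on Hilbert's null cone argument, applied to the scheme of vectors equipped with a tuple of group elements fixing them.
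\end{abstract}

\maketitle

\section{Introduction}

Fix a locally noetherian scheme $S$. In this note, an $S$-group scheme is called \textit{geometrically reductive} if it is smooth and affine over $S$, its fibers are reductive, and its component group is finite \'etale. Consider a homomorphism $f\colon H \to G$ of such group schemes and a homomorphism $h\colon \Gamma' \to \Gamma$ of finitely generated groups. The rule $\psi \mapsto f \circ \psi \circ h$ descends to a morphism
\[
F\colon \uHom(\Gamma, H)\git H \to \uHom(\Gamma', G)\git G
\]
of GIT quotients for the conjugation actions. Our purpose is to give a new proof of the following result.

\begin{theorem}[{Cotner \cite[Theorem 1.1]{Cotner}}]\label{theorem:main}
Assume that $f$ is finite and that $[\Gamma : h(\Gamma')] < \infty$. Then $F$ is a finite morphism.
\end{theorem}

The theorem was reached in several stages.
\begin{enumerate}
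    \item For a subgroup $H \subset G$ over a field, with $h$ the identity, it was found by Vinberg \cite{Vinberg} in characteristic $0$ and extended to characteristic $p$ by Martin \cite{Martin}.
    \item Dat, Helm, Kurinczuk and Moss \cite{DHKM} proved cases in mixed characteristic which concern Langlands parameters, and Dat \cite[Conjecture 5.16]{Dat} raised the general question.
    \item Cotner settled it using the valuative criterion of properness. He constructs integral models of disconnected reductive groups, and he conjugates bounded subgroups into them by means of fixed points in Bruhat--Tits buildings. A later account by Chen \cite{Chen} also relies on Bruhat--Tits theory.
\end{enumerate}

Our plan is to make the problem graded. For graded rings, finiteness can be read off from a null cone, that is, from a set of points with values in algebraically closed fields, and so the base plays no role. To find a grading, suppose for the moment that $H \subset G$ is the stabilizer of a vector $v_0$ with closed orbit in a representation $V$. An $N$-tuple in $H$ up to conjugacy is the same as a point $v$ of this orbit and an $N$-tuple in $G$ fixing $v$, up to the action of $G$. If we let $v$ range over all of $V$, then we are free to rescale it. This leads to the following statement, in which $H$ no longer appears.

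\begin{theorem}\label{theorem:pairs}
Let $G$ be a geometrically reductive group scheme over a noetherian ring $R$, let $M$ be a $G$-module which is finitely generated over $R$, and put $V = \Spec \Sym_R M$. Let $G$ act by conjugation on $G^N$, and consider the $G$-stable closed subscheme
\[
W = \{(g_1, \dots, g_N, v) : g_j v = v \text{ for all } j\} \subset G^N \times V.
\]
Then the two projections induce a finite morphism $W\git G \to (G^N\git G) \times (V\git G)$.
\end{theorem}

The reason is that a vector in the null cone can be contracted to $0$ by a cocharacter along which every element of its stabilizer has a limit. This is a theorem of Kempf, whose short proof we recall in Section~\ref{section:kempf}. Theorem~\ref{theorem:pairs} is proved in Section~\ref{section:pairs}. In Section~\ref{section:main} we deduce that $H^N\git H \to G^N\git G$ is finite, and we obtain Theorem~\ref{theorem:main} by applying this to a wreath product.

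\begin{remark}
Take $R = \mathbf{Q}$, $G = \mathrm{SL}_2$, $V = \mathfrak{sl}_2$ and $N = 1$. On $G \times V$ the invariant $\tr(gv)$ is algebraically independent of $\tr g$ and $\det v$. On $W$ it satisfies the monic equation $\tr(gv)^2 = (4 - (\tr g)^2)\det v$.
\end{remark}

The ingredients of the proof have precedents. Lemma~\ref{lemma:kempf} and its proof are due to Kempf \cite{Kempf} (see also Rousseau \cite{Rousseau}, and \cite[Section 4]{BMRT} for disconnected groups), and the passage from null cones to finiteness is Hilbert's \cite{Hilbert}. Kempf's theorem has long been used to study change of structure group for principal bundles \cite{RR, BP}. Bate, Geranios and Martin \cite{BGM} use optimal cocharacters and projectivized representations to prove Luna's finiteness theorem over fields of any characteristic. The closest argument that I know occurs in the recent preprint \cite{PW}, in characteristic $0$ and in the setting of Higgs bundles. There too, an orbit condition on a vector is dropped to obtain a cone, and finiteness is deduced from the nilpotence of the invariants of positive degree modulo those of the vector. Finally, Section~\ref{section:main} uses the classical transfer principle and the classical monomial form of an induced representation. What this note adds is that these tools suffice for all of Theorem~\ref{theorem:main}.

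\section{Preliminaries}\label{section:prelim}

Theorem~\ref{theorem:main} is local on $S$, so from now on $S = \Spec R$ with $R$ noetherian. Products are taken over $R$. We write $R[X]$ for the coordinate ring of an affine $R$-scheme $X$, so that $X\git G = \Spec R[X]^G$.

By \cite[Theorem 9.7.6]{Alper}, our geometrically reductive group schemes are geometrically reductive in Alper's sense. We may therefore use the basic theorems of invariant theory over a base, due to Seshadri \cite{Seshadri} and, in this generality, to Alper. Let such a group $G$ act on an affine $R$-scheme $X$ of finite type.
\begin{enumerate}[label=(\Alph*)]
    \item\label{fact:finite} \cite[Theorems 6.3.3, 9.1.4]{Alper} The scheme $X\git G$ is of finite type over $R$, and the invariants of a finite $G$-equivariant $R[X]$-module form a finite $R[X]^G$-module. In particular, a finite $G$-equivariant morphism $Y \to X$ induces a finite morphism $Y\git G \to X\git G$.
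    \item\label{fact:points} \cite[Theorems 5.3.1, 9.1.4]{Alper} For every algebraically closed field $k$ over $R$, the map $X(k) \to (X\git G)(k)$ is surjective. Two points have the same image if and only if the closures of their $G_k$-orbits in $X_k$ meet.
\end{enumerate}

We also use two elementary facts about $G$-modules. Every finite subset of a $G$-module lies in a $G$-submodule which is finitely generated over $R$ \cite[\S1.5, Proposition 2]{Serre}. The formation of invariants, being a kernel, commutes with tensoring by a flat $R$-module on which $G$ acts trivially.

The module $M$ in Theorem~\ref{theorem:pairs} need not be projective. All that matters is that $R[V] = \Sym_R M$ is graded, and that for a field $k$ over $R$ the fiber $V_k$ is the finite-dimensional representation of $G_k$ dual to $M \otimes_R k$.

\section{Contracting null vectors}\label{section:kempf}

In this section $G$ is a possibly disconnected reductive group over an algebraically closed field $k$, and all limits are taken as $t \to 0$. For a cocharacter $\lambda$ of $G$, let $P(\lambda)$ be the group of $g \in G(k)$ for which $\lambda(t)g\lambda(t)^{-1}$ has a limit. Recall that $P(\lambda) \cap G^0$ is a parabolic subgroup of $G^0$, and that any two parabolic subgroups contain a common maximal torus of $G^0$ \cite[8.4.5, 8.3.10]{Springer}.

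\begin{lemma}[Kempf]\label{lemma:kempf}
Let $v$ be a vector in a finite-dimensional representation of $G$, and suppose that $0 \in \overline{Gv}$. There is a cocharacter $\lambda$ such that $\lim \lambda(t)v = 0$ and $P(\lambda)$ contains every $g \in G(k)$ with $gv = v$.
\end{lemma}

\begin{proof}
We may assume $v \neq 0$. For a cocharacter $\lambda$, let $m(\lambda)$ be the largest integer $n$ such that $t^{-n}\lambda(t)v$ has a limit. Since $0$ also lies in the closure of $G^0v$, the Hilbert--Mumford criterion \cite[Theorem 1.4]{Kempf} says that $m(\lambda) > 0$ for some $\lambda$. Let $\|\lambda\|^2$ be the sum of the squares of the weights of $\lambda$, with multiplicity, in a fixed faithful representation of $G$. This length is invariant under conjugation by $G(k)$. The integer $m(\lambda)$ is unchanged if we conjugate $\lambda$ by an element fixing $v$. It is also unchanged if we conjugate $\lambda$ by $p \in P(\lambda)$, because $\lambda(t)p^{-1}v = (\lambda(t)p^{-1}\lambda(t)^{-1})\lambda(t)v$.

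Let $T$ be a maximal torus, and let $\Omega$ be the set of $T$-weights occurring in $v$. On $X_*(T) \otimes \mathbf{R}$, the function $\|\cdot\|^2$ extends to a positive definite rational quadratic form, and $m$ extends to $\min_{\chi \in \Omega}\langle \chi, \cdot\rangle$. If $m$ is positive somewhere on this space, then $m/\|\cdot\|$ attains its maximum exactly on the ray through the unique point of the convex polyhedron $\{m \geq 1\}$ nearest to $0$. This point is rational, as it is the orthogonal projection of $0$ to the affine span of a face. The maximum depends only on the conjugacy class of $(T, \Omega)$, and only finitely many classes occur. Hence $m/\|\cdot\|$ attains a positive maximum on the set of all nontrivial cocharacters of $G$. Call the cocharacters attaining it \textit{optimal}. We have also shown that two optimal cocharacters of the same maximal torus are equal if they have the same length.

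Let $\lambda$ be optimal, so that $\lim \lambda(t)v = 0$, and suppose $gv = v$. Choose a maximal torus $T$ of $G^0$ inside $P(\lambda) \cap gP(\lambda)g^{-1}$. By conjugacy of maximal tori in $P(\lambda) \cap G^0$, there are $p, q \in P(\lambda)$ such that $p\lambda p^{-1}$ takes values in $T$ and $q\lambda q^{-1}$ takes values in $g^{-1}Tg$. Then $p\lambda p^{-1}$ and $(gq)\lambda(gq)^{-1}$ are optimal cocharacters of $T$ of the same length, so they are equal. Thus $p^{-1}gq$ centralizes $\lambda$. It therefore lies in $P(\lambda)$, and so does $g$.
\end{proof}

\section{Tuples fixing a vector}\label{section:pairs}

We now return to the base ring $R$.

\begin{proof}[Proof of Theorem~\ref{theorem:pairs}]
Grade $R[G^N \times V]$ by degree in $v$. The action of $G$ respects this grading, and the equations $g_jv = v$ are homogeneous of degree $1$. Thus
\[
C = R[V]^G \qquad \text{and} \qquad D = R[W]^G
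\]
are graded rings with $C_0 = R$ and $D_0 = R[G^N]^G$. We must show that $D$ is finite over $D_0 \otimes_R C$. Write $C_+$ and $D_+$ for the ideals spanned by the homogeneous elements of positive degree. We claim that
\begin{equation}\label{equation:null}
D_+ \subset \sqrt{C_+D}.
\end{equation}

To see this, let $k$ be an algebraically closed field and let $y\colon D \to k$ be a ring homomorphism killing $C_+D$. It is enough to show that $y$ kills $D_+$. By \ref{fact:points}, $y$ is evaluation at a point $w = (g_1, \dots, g_N, v) \in W(k)$. Since $C_+$ vanishes at $v$, the points $v$ and $0$ have the same image in $V\git G$. So $0 \in \overline{G_kv}$, again by \ref{fact:points}. Choose $\lambda$ as in Lemma~\ref{lemma:kempf}. Each $g_j$ fixes $v$ and hence lies in $P(\lambda)$, so $\lambda(t)w$ has a limit in $W_k$ of the form $w' = (g_1', \dots, g_N', 0)$. Invariant functions take the same value at $w$ and $w'$, and $D_+$ vanishes at $w'$. This proves \eqref{equation:null}.

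By \ref{fact:finite}, $D$ is generated as a $D_0$-algebra by finitely many homogeneous elements of positive degree. These are nilpotent modulo $C_+D$ by \eqref{equation:null}. Hence there are finitely many homogeneous elements $e_1, \dots, e_r \in D$ such that
\[
D = D_0e_1 + \dots + D_0e_r + C_+D.
\]
By induction on the degree, the $e_i$ generate $D$ as a module over $D_0 \otimes_R C$.
\end{proof}

\section{Proof of Theorem~\ref{theorem:main}}\label{section:main}

We first treat the case in which $h$ is the identity of a free group.

\begin{lemma}\label{lemma:free}
For every finite homomorphism $f\colon H \to G$ of geometrically reductive $R$-group schemes and every $N \geq 1$, the morphism $H^N\git H \to G^N\git G$ is finite.
\end{lemma}

\begin{proof}
Let $Z = G\git H$, where $H$ acts by right translation through $f$. Then $G$ acts on $Z$ by left translation, and $Z$ is of finite type by \ref{fact:finite}. Choose a $G$-submodule $M \subset R[Z]$ which is finitely generated over $R$ and generates $R[Z]$ as an algebra. This gives a $G$-equivariant closed immersion $Z \to V = \Spec \Sym_R M$. The composite $G \to Z \to V$ is $g \mapsto gv_0$, where the image $v_0 \in V(R)$ of $1$ is fixed by $H$. Let $W \subset G^N \times V$ be as in Theorem~\ref{theorem:pairs}.

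Applying $f$ and conjugation coordinatewise, define
\[
\Phi\colon H^N \times G \to G^N \times G, \qquad \Phi(x, g) = (gf(x)g^{-1}, g).
\]
This is $f^N \times \mathrm{id}$ followed by an automorphism of $G^N \times G$, so it is finite. It is equivariant for the actions of $(a, b) \in G \times H$ given on the source and the target by
\[
(x, g) \mapsto (bxb^{-1},\, agf(b)^{-1}), \qquad (y, g) \mapsto (aya^{-1},\, agf(b)^{-1}).
\]
Since $G^N$ is flat over $R$, the quotient of the target by $H$ is $G^N \times Z$. Put $Y = (H^N \times G)\git H$. By \ref{fact:finite} for $H$, we obtain a finite $G$-equivariant morphism
\[
Y \to G^N \times Z \to G^N \times V, \qquad \text{induced by } (x, g) \mapsto (gf(x)g^{-1}, gv_0).
\]
Each $gf(x_j)g^{-1}$ fixes $gv_0$, so the equations of $W$ vanish in $R[H^N \times G]$, and hence in its subring $R[Y]$. We thus have a finite $G$-equivariant morphism $Y \to W$. By \ref{fact:finite} for $G$ and Theorem~\ref{theorem:pairs}, the composite
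\begin{equation}\label{equation:composite}
Y\git G \to W\git G \to (G^N\git G) \times (V\git G)
\end{equation}
is finite.

The $G$-invariant functions on $H^N \times G$ are those which do not depend on $g$. Setting $g = 1$ therefore identifies $R[Y]^G = R[H^N \times G]^{G \times H}$ with $R[H^N]^H$, and identifies \eqref{equation:composite} with the morphism induced by $x \mapsto (f(x), v_0)$. So $R[H^N]^H$ is finite over $R[G^N]^G \otimes_R R[V]^G$, and each $c \in R[V]^G$ acts on it as the scalar $c(v_0) \in R$. It is therefore finite over $R[G^N]^G$.
\end{proof}

Now let $f$ and $h$ be as in Theorem~\ref{theorem:main}. We will compose $F$ with induction from $h(\Gamma')$ to $\Gamma$. Let $I$ be the finite set $\Gamma/h(\Gamma')$, and let $\Sigma$ be its group of permutations, regarded as a constant group scheme. Put
\[
\widetilde{H} = \Sigma \times H, \qquad \widetilde{G} = \Sigma \ltimes G^I, \qquad \text{where } \sigma^{-1}(g_i)_{i}\,\sigma = (g_{\sigma(i)})_{i}.
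\]
Both groups are geometrically reductive. The formula $\widetilde{f}(\sigma, b) = \sigma \cdot (f(b))_{i}$ defines a finite homomorphism $\widetilde{f}\colon \widetilde{H} \to \widetilde{G}$.

Choose generators $\gamma_1, \dots, \gamma_N$ of $\Gamma$, and let $\sigma_j \in \Sigma$ be left multiplication by $\gamma_j$. Choose a representative $t_i \in \Gamma$ of each coset $i \in I$, and then elements $\delta_{ij} \in \Gamma'$ with $h(\delta_{ij}) = t_{\sigma_j(i)}^{-1}\gamma_jt_i$. Define
\begin{align*}
\alpha &\colon \uHom(\Gamma, H) \to \widetilde{H}^N, & \alpha(\psi)_j &= (\sigma_j, \psi(\gamma_j)), \\
\beta &\colon \uHom(\Gamma', G) \to \widetilde{G}^N, & \beta(\varphi)_j &= \sigma_j \cdot (\varphi(\delta_{ij}))_{i}.
\end{align*}
These morphisms are equivariant for the inclusion $H \to \widetilde{H}$ and the diagonal map $G \to \widetilde{G}$, respectively. They therefore induce the horizontal arrows of a square
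\[
\begin{tikzcd}
    \uHom(\Gamma, H)\git H \arrow[r, "\overline{\alpha}"] \arrow[d, "F"']
    & \widetilde{H}^N\git\widetilde{H} \arrow[d, "\widetilde{f}"] \\
    \uHom(\Gamma', G)\git G \arrow[r, "\overline{\beta}"]
    & \widetilde{G}^N\git\widetilde{G}.
\end{tikzcd}
\]
This square commutes. Indeed, let $\psi$ be a point of $\uHom(\Gamma, H)$ with values in any $R$-algebra, and put $\rho = f \circ \psi$ and $d = (\rho(t_i))_{i}$. Then for every $j$ we have
\[
d^{-1}\,\widetilde{f}(\alpha(\psi)_j)\,d = \sigma_j \cdot \bigl(\rho(t_{\sigma_j(i)}^{-1}\gamma_jt_i)\bigr)_{i} = \beta(\rho \circ h)_j,
\]
so each $\widetilde{G}$-invariant function takes the same value at $\widetilde{f}(\alpha(\psi))$ and at $\beta(f \circ \psi \circ h)$.

The morphism $\overline{\alpha}$ factors as
\[
\uHom(\Gamma, H)\git H \to \widetilde{H}^N\git H \to \widetilde{H}^N\git\widetilde{H}.
\]
The first map is finite by \ref{fact:finite}, because $\alpha$ is a closed immersion. The second is the quotient of an affine $R$-scheme of finite type by the finite group $\Sigma$, so it is finite too. The right side of the square is finite by Lemma~\ref{lemma:free}. Hence $\overline{\beta} \circ F$ is finite, and since all the schemes involved are affine, so is $F$. \qed

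\begin{remark}
We have nowhere assumed that GIT quotients commute with passage to the fibers of $S$. The fibers enter only through \ref{fact:points}, in the proof of the set-theoretic statement \eqref{equation:null}, and the grading turns that statement into finiteness over $R$. This is why no integral models are needed. For the same reason, the argument does not recover Cotner's results on such models \cite[Theorem 1.3]{Cotner}, which are of independent interest.
\end{remark}

\end{document}
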